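\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{innercustomth}{Theorem}
\newenvironment{customth}[1]
  {\renewcommand\theinnercustomth{#1}\innercustomth}
  {\endinnercustomth}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Lemma]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
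\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title[Pure projective modules over noetherian rings]{Commutative Noetherian Rings whose Pure Projective Modules are Direct Sums of Finitely Generated Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a commutative noetherian ring. We determine when every pure projective $R$-module is a direct sum of finitely generated modules.

If $R$ is local, this happens if and only if finitely generated indecomposable modules have local endomorphism rings, if and only if every finitely generated module over the Henselization of $R$ is extended from $R$. In terms of the ring, the condition is that, for each prime $\fp$, the domain $R/\fp$ is unibranch, and is Henselian unless $R_\fp$ is a principal ideal ring.

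If $R$ is connected, it happens if and only if the localizations at maximal ideals satisfy this condition, all of them with at most one exception have a maximal ideal that is a direct sum of at most two cyclic modules, and the incidence graph of minimal primes and maximal ideals is a tree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $R$ be a commutative noetherian ring. The pure projective $R$-modules are the direct summands of direct sums of finitely generated $R$-modules. We say that $R$ has \emph{property} (D) if each of them is itself a direct sum of finitely generated modules, and we ask which rings have this property. We also consider a condition that is formally weaker: $R$ has \emph{property} (D$_0$) if, for each finitely generated module $M$, every direct summand of $M^{(\omega)}$ is a direct sum of finitely generated modules.

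Two positive answers are classical. Dedekind domains have (D). By Warfield's work \cite{warfield}, so do complete local rings, and the same proof applies to Henselian ones. The general problem of deciding when all pure projective modules over a ring decompose in this way was taken up by Puninski and Rothmaler \cite{PR}, who proved that they do over hereditary noetherian rings. For commutative noetherian local rings, it is the opening question of Herbera, P\v r\'\i hoda and Wiegand in \cite[Question~1.1]{HPW}. They show that (D) may fail already for a one-dimensional domain of finite Cohen--Macaulay type.

The characterizations obtained so far deal with the torsion-free modules over rings of Krull dimension one. P\v r\'\i hoda \cite{P3} treated analytically unramified local rings and Bass domains. \'Alvarez, Herbera and P\v r\'\i hoda \cite{AHP} settled the case of local domains, of semilocal noetherian domains, and of noetherian domains with module-finite normalization. In \cite{AHP2} they gave a criterion for the direct sums of copies of a single torsion-free module.

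In the present paper we solve the problem for all modules over all commutative noetherian rings. The idea that we take from \cite{AHP} is the following. Let $X$ and $M$ be finitely generated. Since projective modules lift modulo trace ideals, an idempotent of $\End_R(M)$ modulo the maps that factor through a power of $X$ always comes from a countably generated module in $\Add(X\oplus M)$. If that module decomposes, then the idempotent comes from a finitely generated one, and this can be ruled out by comparing ranks. We show that, for suitable $X$ and $M$ that need not be torsion-free, this procedure detects every failure of (D).

Recall that a local domain is \emph{unibranch} if its normalization is local. Our result for local rings is the following.

\begin{customth}{A}\label{A} \emph{(Theorem~\ref{local})}
Let $R$ be a noetherian local ring with Henselization $R^h$. The following statements are equivalent:
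\begin{itemize}
\item[(1)] $R$ has property \emph{(D)};
\item[(2)] $R$ has property \emph{(D$_0$)};
\item[(3)] every finitely generated indecomposable $R$-module has local endomorphism ring;
\item[(4)] every finitely generated $R^h$-module is extended from $R$;
\item[(5)] for each prime ideal $\fp$, the domain $R/\fp$ is unibranch, and it is Henselian unless $R_\fp$ is a principal ideal ring.
\end{itemize}
\end{customth}

Evans \cite{evans} proved that $R$ is Henselian if and only if Krull--Schmidt uniqueness holds over all its module-finite local algebras. The class of rings in Theorem~\ref{A} is larger, even in dimension two: it contains $\Z_p[x]_{(p,x)}$, where $\Z_p$ denotes the $p$-adic integers (Example~\ref{ex:dim2}).

We need two definitions for the global case. We call a noetherian local ring $(R,\fm)$ \emph{subnodal} if $\fm=Rx\oplus Ry$ for some $x,y\in\fm$, which may be zero. Discrete valuation rings are subnodal, and so are $k[[x,y]]/(xy)$ and its non-zero quotients. For any noetherian ring $R$, let $\Gamma(R)$ be the bipartite graph that has the minimal primes on one side, the maximal ideals on the other, and an edge for each inclusion. A noetherian ring is a finite product of connected rings, and it has (D) if and only if each factor does. So the next theorem completes the classification.

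\begin{customth}{B}\label{B} \emph{(Theorem~\ref{global})}
Let $R$ be a connected noetherian ring. Then $R$ has property \emph{(D)} if and only if it has property \emph{(D$_0$)}, if and only if
\begin{itemize}
\item[(a)] $R_\fm$ satisfies the conditions of Theorem~\ref{A} for every maximal ideal $\fm$;
\item[(b)] $R_\fm$ is subnodal for every maximal ideal $\fm$, with at most one exception; and
\item[(c)] $\Gamma(R)$ is a tree.
\end{itemize}
\end{customth}

There is no hypothesis on the Krull dimension, the nilradical or the normalization. Condition (b) is the counterpart of the two-generator condition of \cite{P3,AHP}, and it is much more restrictive (Example~\ref{ex:cusps}). Graphs attached to the spectrum also occur in the one-dimensional Krull--Schmidt theorems of Levy and Odenthal \cite{LO1}.

We now describe how the paper is organized. Section~\ref{s:lifting} recalls the lifting principle. In Section~\ref{s:obstruction} we apply it to a finite algebra with two maximal ideals and to the subring in which these are identified. This one construction yields the unibranch condition, the Henselian condition and the absence of cycles.

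Theorem~\ref{A} is proved in Section~\ref{s:local}. The main step is a d\'evissage of the modules over $R^h$.

In Section~\ref{s:ranks} we explain the role of subnodal rings. Over them indecomposable modules have rank at most one on each branch, while every other ring that concerns us has an indecomposable module of rank two.

In Section~\ref{s:gluing} we glue direct summands of the localizations of a pure projective module. The tree lets us choose local summands of matching ranks, and an approximation argument moves them into a compatible position.

Section~\ref{s:global} contains the proof of Theorem~\ref{B}, and Section~\ref{s:examples} some examples. For instance, if $G$ is a finite abelian group, then $\Z G$ has (D) exactly when the order of $G$ is a prime power.

\bigskip

Throughout the paper, $R$ is a commutative noetherian ring. Connected means that $0$ and $1$ are distinct and are the only idempotents. Fields count as principal ideal rings. We write $\add(M)$ and $\Add(M)$ for the classes of direct summands of finite, respectively arbitrary, direct sums of copies of $M$.

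\section{Lifting direct summands modulo a trace ideal}\label{s:lifting}

We start with two classical results, the first due to Kaplansky and the second to Crawley, J\'onsson and Warfield.

\begin{Th}\label{classical} \emph{\cite[Theorem~2.47, Corollary~2.55]{libro}}
Let $N$ be a direct summand of a direct sum of finitely generated modules $M_i$. Then:
\begin{itemize}
\item[(i)] $N$ is a direct sum of countably generated modules;
\item[(ii)] if each $M_i$ has local endomorphism ring, then $N$ is a direct sum of modules each of which is isomorphic to some $M_i$.
\end{itemize}
\end{Th}

\begin{Lemma}\label{criterion}
\begin{itemize}
\item[(i)] Let $L$ be a finitely generated submodule of a pure projective $R$-module $N$. If $L_\fm$ is pure in $N_\fm$ for every maximal ideal $\fm$, then $L$ is a direct summand of $N$.
\item[(ii)] If every finitely generated submodule of a pure projective $R$-module lies in a finitely generated direct summand, then $R$ has \emph{(D)}.
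\end{itemize}
\end{Lemma}

\begin{proof}
(i). Let $N$ be a direct summand of $\bigoplus M_i$, with all $M_i$ finitely generated. Purity is a local property, so $L$ is pure in $\bigoplus M_i$, hence in a finite subsum $M$ containing it. As $M/L$ is finitely presented, $L$ is a direct summand of $M$. Therefore it is a direct summand of $\bigoplus M_i$, and so of $N$.

(ii). By Theorem~\ref{classical}(i), it suffices to consider a pure projective module $N$ with generators $u_1,u_2,\dots$. The hypothesis gives, inductively, decompositions $N=L_1\oplus\dots\oplus L_n\oplus N_n$ with the $L_j$ finitely generated and $u_n\in L_1\oplus\dots\oplus L_n$. Then $N=\bigoplus_nL_n$.
\end{proof}

The following theorem was proved by P\v r\'\i hoda \cite{P2} for noetherian rings, and by Herbera and P\v r\'\i hoda in general.

\begin{Th}\label{lifting} \emph{\cite[Theorem~3.1]{traces}}
Let $\Lambda$ be any ring, and let $I$ be the trace ideal of a countably generated projective right $\Lambda$-module. Every countably generated projective right $\Lambda/I$-module is isomorphic to $Q/QI$ for some countably generated projective right $\Lambda$-module $Q$.
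\end{Th}

Fix finitely generated $R$-modules $X$ and $M$. Set $\Lambda=\End_R(X\oplus M)$, let $\varepsilon\in\Lambda$ be the projection onto $X$, and set $I=\Lambda\varepsilon\Lambda$. This is the trace ideal of $\varepsilon\Lambda$. The functor $\Hom_R(X\oplus M,-)$ commutes with direct sums, and it is an equivalence from $\Add(X\oplus M)$ to the projective right $\Lambda$-modules. Under it, $\add(X\oplus M)$ corresponds to the finitely generated ones \cite[Theorem~4.7]{libro}. For an $R$-module $L$, put
\[
H_X(M,L)=\Hom_R(M,L)/\Hom_R(X,L)\Hom_R(M,X).
\]
If $P=\Hom_R(X\oplus M,L)$, then $PI$ consists of the maps that factor through a finite power of $X$. So $P/PI\cong H_X(M,L)$ as $R$-modules, and $\Lambda/I\cong H_X(M,M)$ as $R$-algebras. The formation of $H_X(M,L)$ commutes with localization.

The next statement is the form in which we use the method of \cite[\S1]{AHP}, where the case $X=R$ is worked out. See also \cite{HPW} and \cite[\S1]{AHP2}.

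\begin{Prop}\label{key}
Assume that $R$ has \emph{(D$_0$)}, and let $e$ be an idempotent of $\Lambda/I$. Then there is $L\in\add(X\oplus M)$ such that $P=\Hom_R(X\oplus M,L)$ satisfies $P/PI\cong e(\Lambda/I)$.
\end{Prop}

\begin{proof}
By Theorem~\ref{lifting}, $e(\Lambda/I)\cong Q/QI$ with $Q$ a direct summand of $\Lambda^{(\omega)}$. Under the equivalence, $Q$ corresponds to a direct summand of $(X\oplus M)^{(\omega)}$. By (D$_0$), $Q=\bigoplus Q_j$ with all $Q_j$ finitely generated. Since $Q/QI$ is cyclic, only finitely many $Q_j$ satisfy $Q_j\neq Q_jI$. Let $P$ be the sum of these.
\end{proof}

\section{Finite algebras with two maximal ideals}\label{s:obstruction}

The next proposition is stated so that it covers birational extensions as well as a construction that uses nilpotent elements.

\begin{Prop}\label{obstruction}
Let $\pi\colon M\to S$ be an onto homomorphism of commutative module-finite $R$-algebras, with $S$ connected. Let $\fm$ be a maximal ideal of $R$, and set $S_0=R\cdot1+\fm S$ and $X=\pi^{-1}(S_0)$. Assume that, for $Y\in\{X,M\}$,
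\begin{equation}\label{linear}
\pi(\varphi(u))=\pi(\varphi(1))\,\pi(u)\qquad\text{for all $\varphi\in\Hom_R(Y,M)$ and $u\in Y$.}\tag{$*$}
\end{equation}
If $R$ has \emph{(D$_0$)}, then at most one maximal ideal of $S$ lies over $\fm$.
\end{Prop}

\begin{proof}
Suppose that $\fn_1\ne\fn_2$ lie over $\fm$. Then $S_0/\fm S=R/\fm$, and $\fn_i\cap S_0=\fm S$ for $i=1,2$. Since $M/\fm M$ is artinian, there is $b\in M$ with
\[
b^2-b\in\fm M,\qquad \pi(b)-1\in\fn_1,\qquad \pi(b)\in\fn_2 .
\]
Let $\Lambda$, $\varepsilon$ and $I$ be as in Section~\ref{s:lifting}. Multiplication by $b^2-b$ maps $M$ into $\fm M\subseteq X$. Hence the endomorphism of $X\oplus M$ that is zero on $X$ and multiplication by $b$ on $M$ gives an idempotent $e$ of $\Lambda/I$.

Write the elements of $\Lambda$ as $2\times2$ matrices $(\varphi_{ij})$, so that $\varphi_{12}\colon M\to X$. By \eqref{linear}, the map
\[
\sigma\colon\Lambda\to M_2(S),\qquad (\varphi_{ij})\mapsto\bigl(\pi(\varphi_{ij}(1))\bigr),
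\]
is a ring homomorphism. The entries of the first row lie in $S_0$. Moreover, $c=\pi(\varphi_{12}(1))$ satisfies
\[
c\,\pi(b)=\pi(\varphi_{12}(b))\in S_0\cap\fn_2\subseteq\fn_1 .
\]
So $c\in\fn_1\cap S_0=\fm S$. Therefore $\sigma$ is lower triangular modulo each $\fn_i$, and its diagonal entries define ring homomorphisms
\[
\chi\colon\Lambda\to S_0/\fm S\qquad\text{and}\qquad\psi_i\colon\Lambda\to S/\fn_i .
\]
Notice that $\chi$ does not depend on $i$. Since $\psi_i(\varepsilon)=0$, each $\psi_i$ factors through $\Lambda/I$, and $\psi_1(e)=1$, $\psi_2(e)=0$.

By Proposition~\ref{key}, there is an idempotent matrix $\theta\in M_n(\Lambda)$ such that $P=\theta\Lambda^n$ satisfies $P/PI\cong e(\Lambda/I)$. Tensoring along $\psi_i$, we find that $\rank\psi_1(\theta)=1$ and $\rank\psi_2(\theta)=0$. Modulo $\fn_i$, the idempotent matrix $\sigma(\theta)$ is block triangular after reordering the indices, so its rank is $\rank\chi(\theta)+\rank\psi_i(\theta)$. Thus $\sigma(\theta)$ defines a finitely generated projective $S$-module with different ranks at $\fn_1$ and $\fn_2$. This is impossible because $S$ is connected.
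\end{proof}

\begin{Remark}\label{birational}
Condition \eqref{linear} holds if $M=S$, $\pi$ is the identity, and some $d\in R$ is a non-zero divisor on $S$ with $dS\subseteq R\cdot1$. Indeed, if $du=a\cdot 1$ with $a\in R$, then $d\varphi(u)=a\varphi(1)=du\varphi(1)$.
\end{Remark}

\begin{Cor}\label{necessary}
Assume that $R$ has \emph{(D$_0$)}. Let $\fp$ be a prime ideal contained in a maximal ideal $\fm$, and set $A=R/\fp$. Then:
\begin{itemize}
\item[(i)] $A_\fm$ is unibranch;
\item[(ii)] if $R_\fp$ is not a principal ideal ring, then $A_\fm$ is Henselian;
\item[(iii)] the graph $\Gamma(R)$ has no cycles.
\end{itemize}
\end{Cor}

\begin{proof}
(i). Otherwise, the normalization of $A$ has two maximal ideals over $\fm$. Let $t$ belong to just one of them. Then $S=A[t]$ has two maximal ideals over $\fm$, which contradicts Proposition~\ref{obstruction} and Remark~\ref{birational}.

(ii). Suppose that $A_\fm$ is not Henselian; in particular, $\fp\neq\fm$. There is a monic polynomial $g$ such that $A_\fm[T]/(g)$ is not a product of local rings. Some minimal prime of this ring is then contained in two maximal ideals, and by flatness it contracts to zero in $A_\fm$. Factoring it out, we get a domain $A_\fm[t]$ that is a finite extension of $A_\fm$ and is not local. After multiplying $t$ by an element of $R\setminus\fm$, we may assume that $t$ is integral over $A$. So $S=A[t]$ is a domain with two maximal ideals over $\fm$. Let $K$ be the field of fractions of $A$, and set $K'=K(t)$.

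As $\fp R_\fp$ is not principal, $R_\fp$ has a quotient $C$ whose maximal ideal has square zero and has a $K$-basis $x,y$. Let $h\in C[T]$ be a monic lifting of the minimal polynomial of $t$ over $K$. The ring $C[T]/(h)$ is free over $C$. So it is local with residue field $K'$, and $x,y$ is a $K'$-basis of its maximal ideal. Set
\[
C'=C[T]/(h,\;y-Tx).
\]
Then $C'/\fp C'=K'$. For $v\in K'$ the elements $xv$ and $yv$ of $C'$ are well defined, the map $v\mapsto xv$ is injective, and $yv=x(tv)$.

Let $\varphi$ be an $R_\fp$-endomorphism of $C'$. It induces a $K$-linear endomorphism $\overline\varphi$ of $K'$, and
\[
x\overline\varphi(tv)=\varphi(x(tv))=\varphi(yv)=y\overline\varphi(v)=x\bigl(t\overline\varphi(v)\bigr).
\]
Hence $\overline\varphi$ commutes with $t$, so it is multiplication by an element of $K'$.

The class $\tau$ of $T$ in $C'$ is integral over $R$, because $t$ is and $\fp C'$ is nilpotent. Let $M$ be the $R$-subalgebra of $C'$ generated by $\tau$, and let $\pi\colon M\to S$ be induced by $C'\to K'$. Define $X$ as in Proposition~\ref{obstruction}. Since $\fm M\subseteq X$ and $\fp\ne\fm$, we have $X_\fp=M_\fp=C'$. So any $R$-linear map from $X$ or $M$ to $M$ extends to an $R_\fp$-endomorphism of $C'$, and \eqref{linear} holds by the previous paragraph. This contradicts Proposition~\ref{obstruction}.

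(iii). Suppose that $\fp_1,\fm_1,\fp_2,\dots,\fp_r,\fm_r$ are the consecutive vertices of a cycle. Thus $r\ge2$, $\fp_j+\fp_{j+1}\subseteq\fm_j$ for $j<r$, and $\fp_r+\fp_1\subseteq\fm_r$. Set
\[
S=\Bigl\{(u_1,\dots,u_r)\in\prod_{j=1}^rR/\fp_j\Bigm| u_j\text{ and }u_{j+1}\text{ agree in }R/\fm_j\text{ for all }j<r\Bigr\}.
\]
The components of an idempotent of $S$ are $0$ or $1$, and they are all equal. So $S$ is connected. The first and the last component give two homomorphisms from $S$ onto $R/\fm_r$. Their kernels are different, as is shown by $(a,0,\dots,0)$ with $a\in\fm_1\setminus\fm_r$.

For each $j$, choose $d_j\in\bigcap_{l\neq j}\fp_l$ outside $\fp_j$. Then $d=\sum_jd_j$ is as in Remark~\ref{birational}, and again we contradict Proposition~\ref{obstruction}.
\end{proof}

\section{The local case}\label{s:local}

In this section $R$ is local. We write $M^h=M\otimes_RR^h$, and we call an $R^h$-module \emph{extended} if it is isomorphic to $M^h$ for a finitely generated $R$-module $M$. We use the following standard facts.
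\begin{itemize}
\item[(H1)] $R^h$ is a noetherian local ring with the same completion as $R$. The map $R\to R^h$ is faithfully flat with zero-dimensional fibres, and $(R/\fa)^h=R^h/\fa R^h$ is the Henselization of $R/\fa$ for every proper ideal $\fa$ \cite[\S18.6]{EGA}.
\item[(H2)] A local domain is unibranch if and only if its Henselization is a domain \cite[(43.20)]{nagata}.
\item[(H3)] Finitely generated modules $M$ and $N$ with $M^h\cong N^h$ are isomorphic \cite[(2.5.8)]{EGA}.
\item[(H4)] Over a Henselian noetherian local ring, finitely generated indecomposable modules have local endomorphism rings \cite[Chapter~1]{LW}.
\end{itemize}

Until Theorem~\ref{local}, \emph{we assume that $R$ satisfies condition \emph{(5)} of Theorem~\ref{A}}. By (H1) and (H2), $\fp\mapsto\fp R^h$ is an order isomorphism from $\Spec R$ onto $\Spec R^h$. We use it to identify the two spectra. The ring $R^h_\fp=R^h\otimes_RR_\fp$ is local, with maximal ideal generated by $\fp$, and it has the same dimension as $R_\fp$.

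Let $Z$ be the set of primes $\fp$ such that $R/\fp$ is Henselian, and let $U$ be its complement. The set $Z$ is closed under specialization. If $\fp\in U$, then $R_\fp$ and $R^h_\fp$ are principal ideal rings. So they are both artinian or both discrete valuation rings.

The next lemma is a variation on results of Frankild, Sather-Wagstaff and Wiegand \cite[\S\S1 and 3]{FSW}.

\begin{Lemma}\label{extended}
\begin{itemize}
\item[(i)] If $T$ is a finitely generated $R$-module supported in $Z$, then $T\to T^h$ is bijective. If $T'$ is a finitely generated $R^h$-module supported in $Z$, then it is finitely generated over $R$, and the multiplication map $T'\otimes_RR^h\to T'$ is bijective.
\item[(ii)] Let $N$ be a finitely generated $R$-module, and let $N'$ be an $R^h$-submodule of $N^h$ such that $N^h/N'$ is supported in $Z$. Then $N'$ is extended.
\item[(iii)] Let $0\to Y^h\to M'\to L^h\to0$ be an exact sequence of $R^h$-modules, where $Y$ and $L$ are finitely generated $R$-modules. If it splits at every $\fp\in U$, then $M'$ is extended.
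\end{itemize}
\end{Lemma}

\begin{proof}
(i). For $\fp\in Z$ we have $R/\fp=R^h/\fp R^h$. The first claim follows by taking a prime filtration of $T$. A prime filtration of $T'$ shows that $T'$ is a finitely generated $R$-module supported in $Z$. So $T'\to T'\otimes_RR^h$ is bijective, and the multiplication map is its inverse.

(ii). Set $T'=N^h/N'$. By (i), tensoring the map $N\to T'$ with $R^h$ gives the projection $N^h\to T'$. By flatness, $N'=\Ker(N\to T')^h$.

(iii). Set $H=\Ext^1_R(L,Y)$. The class $\xi$ of the sequence lies in $\Ext^1_{R^h}(L^h,Y^h)=H^h$, and it vanishes at each $\fp\in U$. Let $H_0$ be the largest submodule of $H$ that is supported in $Z$. Then $\Ass(H/H_0)\subseteq U$, and $H_0$ is the kernel of
\[
H\longrightarrow\bigoplus_{\fp\in\Ass(H/H_0)}H_\fp .
\]
By flatness $\xi\in H_0^h$, and $H_0^h=H_0$ by (i). So the sequence is extended from an exact sequence of $R$-modules.
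\end{proof}

\begin{Prop}\label{allextended}
Every finitely generated $R^h$-module $M'$ is extended.
\end{Prop}

\begin{proof}
For $\fp\in U$, consider the length of the largest $R^h_\fp$-submodule of finite length of $M'_\fp$. It is zero unless $\fp$ is an associated prime of $M'$. We argue by induction on the sum $\ell(M')$ of these lengths.

If $M'$ is supported in $Z$, then it is extended by Lemma~\ref{extended}(i). Otherwise, as $Z$ is closed under specialization, some minimal prime $\fp$ of the support of $M'$ lies in $U$. Then $M'_\fp$ is a non-zero module of finite length over a principal ideal ring, so it has a direct summand $R^h_\fp/\fp^sR^h_\fp$ with $s\geq1$. Let $B$ be the image of $R$ in $R_\fp/\fp^sR_\fp$. Clearing denominators, we get a homomorphism $\varphi\colon M'\to B^h$ such that $\varphi_\fp$ is a splitting epimorphism. Consider the exact sequence
\begin{equation}\label{devissage}
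0\longrightarrow\Ker\varphi\longrightarrow M'\longrightarrow I'\longrightarrow0,
\end{equation}
where $I'$ is the image of $\varphi$. Since $\ell(\Ker\varphi)<\ell(M')$, the module $\Ker\varphi$ is extended.

We claim that \eqref{devissage} splits at each $\fq\in U$. This is clear for $\fq=\fp$. If $\fq\not\supseteq\fp$, then $B_\fq=0$. If $\fq\supsetneq\fp$, then $R_\fq$ is a discrete valuation ring. In this case $R_\fp$ is a field, $B=R/\fp$ and $B_\fq=R_\fq$. So $I'_\fq$ is a non-zero ideal of the discrete valuation ring $R^h_\fq$, and it is free. This proves the claim.

By Lemma~\ref{extended}(iii), it remains to show that $I'$ is extended. A prime $\fq\in U$ in the support of $B^h/I'$ strictly contains $\fp$ and has height one, so it is minimal in that support. Hence there are only finitely many such primes, say $\fq_1,\dots,\fq_r$. Write $I'_{\fq_i}=\fq_i^{n_i}R^h_{\fq_i}$, and set
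\[
I=\Ker\Bigl(B\to\bigoplus_{i=1}^rR_{\fq_i}/\fq_i^{n_i}R_{\fq_i}\Bigr).
\]
By flatness, $I'\subseteq I^h\subseteq B^h$, and $I'$ and $I^h$ agree at every prime of $U$. So $I'$ is extended by Lemma~\ref{extended}(ii).
\end{proof}

\begin{Th}\label{local}
For a noetherian local ring $R$, statements \emph{(1)--(5)} of Theorem~\ref{A} are equivalent.
\end{Th}

\begin{proof}
It is clear that (1) implies (2). Corollary~\ref{necessary} shows that (2) implies (5), and Proposition~\ref{allextended} shows that (5) implies (4).

$(4)\Rightarrow(3)$. Let $M$ be finitely generated and indecomposable. By (4), any decomposition of $M^h$ has the form $M^h\cong M_1^h\oplus M_2^h$. Then $M\cong M_1\oplus M_2$ by (H3). So $M^h$ is indecomposable, and $\End_R(M)\otimes_RR^h$ is local by (H4). Let $\fm$ be the maximal ideal of $R$. Reducing modulo $\fm$, we see that $\End_R(M)/\fm\End_R(M)$ is local. Since $\End_R(M)$ is module-finite over $R$, it is local too.

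$(3)\Rightarrow(1)$ follows from Theorem~\ref{classical}(ii).
\end{proof}

\section{Ranks of indecomposable modules}\label{s:ranks}

\begin{Lemma}\label{subnodal}
Let $(R,\fm)$ be a local ring with $\fm=Rx\oplus Ry$.
\begin{itemize}
\item[(i)] Let $\fp\neq\fm$ be a prime ideal. Then $\fp=Rx$ or $\fp=Ry$, the ring $R/\fp$ is a discrete valuation ring, and $R_\fp$ is a field.
\item[(ii)] If $R$ has only one minimal prime and $\fm\notin\Ass R$, then $R$ is a discrete valuation ring.
\end{itemize}
\end{Lemma}

\begin{proof}
(i). As $xy=0$, we may assume that $y\in\fp$. Then $R/Ry$ has positive dimension and a principal maximal ideal. So it is a discrete valuation ring, and $\fp=Ry$. The element $x\notin\fp$ annihilates $\fp$, hence $R_\fp$ is a field.

(ii). The minimal prime is not $\fm$, so we may assume that it is $Ry$. Then $y$ is nilpotent and $xy=0$, so $Ry$ has finite length. Hence $y=0$.
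\end{proof}

For fibre products of two discrete valuation rings, the next result can be read off from the classification of their modules by Nazarova and Roiter \cite{NR} and Levy \cite{levy}. We give a direct proof by counting dimensions.

\begin{Prop}\label{rankone}
Let $(R,\fm,k)$ be subnodal, and let $\fp\neq\fm$ be a prime ideal. If $M$ is a finitely generated module with local endomorphism ring, then $\dim_{R_\fp}M_\fp\le1$.
\end{Prop}

\begin{proof}
Write $\fm=Rx\oplus Ry$ with $\fp=Ry$. The rings $V_1=R/Ry$ and $V_2=R/Rx$ are local principal ideal rings, and $R=V_1\times_kV_2$.

Let $d\colon G\to F$ be a minimal free presentation of $M$, and set
\[
\Delta=\{(\alpha,\beta)\in\End_R(G)\times\End_R(F)\mid d\alpha=\beta d\}.
\]
By minimality, an element of $\Delta$ is invertible if it induces an automorphism of $M$. So $\Delta$ is a local ring. Let $\overline\Delta$ be its image in
\[
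\fg=\End_k(G/\fm G)\times\End_k(F/\fm F).
\]
Define subalgebras $\overline\Delta_1$ and $\overline\Delta_2$ of $\fg$ in the same way, starting from $d\otimes_RV_1$ and $d\otimes_RV_2$. Since $R=V_1\times_kV_2$, we have $\overline\Delta=\overline\Delta_1\cap\overline\Delta_2$. We equip $\fg$ with the non-degenerate symmetric bilinear form
\[
\langle(\alpha,\beta),(\alpha',\beta')\rangle=\tr(\beta\beta')-\tr(\alpha\alpha').
\]

Fix $i$, and let $z$ generate the maximal ideal of $V_i$. By the Smith normal form, $d\otimes_RV_i$ is a direct sum of maps of free modules $d_s\colon G_s\to F_s$ of the following kind. For finite $s$, the map $d_s$ is $z^s$ times an identity matrix and $z^s\ne0$. The map $d_\infty$ is zero. Set $a_i=\rank G_\infty$ and $b_i=\rank F_\infty$. Then
\begin{equation}\label{index}
b_1=\dim_{R_\fp}M_\fp\qquad\text{and}\qquad b_1-a_1=\rank F-\rank G=b_2-a_2 .
\end{equation}
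In block form, the equation $d\alpha=\beta d$ reads $d_s\alpha_{st}=\beta_{st}d_t$. Solving it block by block, we find that $\overline\Delta_i$ consists of the pairs $(\alpha,\beta)\in\fg$ such that
\[
\alpha_{st}=0\ \text{ if }s<t,\qquad\beta_{st}=0\ \text{ if }s>t,\qquad\alpha_{ss}=\beta_{ss}\ \text{ if }s<\infty .
\]
In particular, $2\dim\overline\Delta_i=\dim\fg+a_i^2+b_i^2$. The map
\[
\theta_i\colon\overline\Delta_i\to M_{a_i}(k)\times M_{b_i}(k),\qquad(\alpha,\beta)\mapsto(\alpha_{\infty\infty},\beta_{\infty\infty}),
\]
is an onto algebra homomorphism. Its kernel is orthogonal to $\overline\Delta_i$ and has dimension $\dim\fg-\dim\overline\Delta_i$. Therefore $\Ker\theta_i=\overline\Delta_i^\perp$.

Let $C$ be the image of $\overline\Delta$ under $(\theta_1,\theta_2)$. The kernel of this map is $(\overline\Delta_1+\overline\Delta_2)^\perp$. So
\begin{align*}
\dim C&=\dim(\overline\Delta_1\cap\overline\Delta_2)+\dim(\overline\Delta_1+\overline\Delta_2)-\dim\fg\\
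&=\dim\overline\Delta_1+\dim\overline\Delta_2-\dim\fg=\tfrac12\textstyle\sum n^2,
\end{align*}
where $n$ runs through the list $a_1,b_1,a_2,b_2$.

We may assume that $b_1>0$. Then $C$ is a local algebra. Let $J$ be its radical, and set $\delta=\dim_kC/J$. Each of the four $C$-modules $k^n$ has a composition series with factors of dimension $\delta$, and $J$ maps each term of the series into the next smaller one. So the image of $J$ in $M_n(k)$ has dimension at most $(n^2-\delta n)/2$. Hence
\[
\tfrac12\textstyle\sum n^2=\dim C\le\delta+\tfrac12\sum(n^2-\delta n),
\]
that is, $\sum n\le2$. By \eqref{index}, $\sum n=2(b_1+a_2)$. Thus $b_1\le1$.
\end{proof}

Hassler, Karr, Klingler and Wiegand \cite{HKKW} constructed indecomposable modules of any prescribed rank at the minimal primes, over the local rings of positive dimension that are not homomorphic images of Dedekind-like rings. We only need rank two. However, we need to control the module on the whole punctured spectrum, and we must include the unibranch Dedekind-like rings that are not regular. We follow their method of extending by an indecomposable module of finite length.

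\begin{Prop}\label{ranktwo}
Let $(R,\fm,k)$ be a local ring that is not subnodal. Let $\fp\ne\fm$ be a prime ideal such that $A=R/\fp$ is unibranch, and set $F=\fm/\fp$. Then there is an exact sequence of $R$-modules
\[
0\longrightarrow T\longrightarrow X\longrightarrow F\oplus F\longrightarrow0
\]
with $T$ of finite length and $X$ indecomposable.
\end{Prop}

\begin{proof}
The ring $B=\End_R(F)$ is a finite birational extension of $A$, so it is local. We claim that it is enough to find an indecomposable module $T$ of finite length such that the $B$-module $\Ext^1_R(F,T)$ is not cyclic.

Indeed, choose $\xi_1,\xi_2\in\Ext^1_R(F,T)$ that are part of a minimal set of generators over $B$. Let $X$ be the extension with class $(\xi_1,\xi_2)$. Suppose that $X=X_1\oplus X_2$ with both summands non-zero. As $T$ is the largest submodule of finite length of $X$ and is indecomposable, we may assume that $T\subseteq X_1$. Then $X_2$ maps isomorphically onto a direct summand of $F\oplus F$, over which the extension splits. By the Krull--Schmidt theorem, $X_2$ has a direct summand isomorphic to $F$. So there is a splitting monomorphism $(b_1,b_2)\colon F\to F\oplus F$ with $\xi_1b_1+\xi_2b_2=0$. One of $b_1,b_2$ is a unit of $B$, a contradiction. This proves the claim.

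In order to apply the claim, we are free to replace $R$ by $R/\fa$ for any $\fa\subseteq\fp$.

\smallskip
\emph{Case 1: $A$ is not a discrete valuation ring.} We replace $R$ by $A$. Then $F=\fm$ is an ideal of $B$. Write $\beta_j$ for the Betti numbers over $A$, so that $\beta_0(B)=\dim_kB/\fm$. Let $T$ be the Matlis dual of an indecomposable module $T'$ of finite length. Then $\Ext^1_A(\fm,T)\cong\Ext^2_A(k,T)$ is a $k$-vector space of dimension $\beta_2(T')$. So it suffices to find such a $T'$ with $\beta_2(T')>\beta_0(B)$.

If $\dim A\ge2$, then $\beta_2(A/\fm^n)=\beta_1(\fm^n)\ge\beta_0(\fm^n)-1$, which is unbounded. We take $T'=A/\fm^n$ with $n$ large.

Let $\dim A=1$. As $\fm$ is not principal, $B=\fm^{-1}\ne A$. So $B$ is a torsion-free $A$-module of rank one that is not free. By the Auslander--Buchsbaum formula, it has infinite projective dimension. Its first syzygy has rank $\beta_0(B)-1$ and is not free, hence $\beta_1(B)\ge\beta_0(B)$ and $\beta_2(B)\ge1$. Choose $0\ne w\in\fm$ and set $T'=B/w^2B$. Multiplication by $w^2$ is zero on $\Tor^A_j(B,k)$ for all $j$, so
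\[
\beta_2(T')=\beta_2(B)+\beta_1(B)>\beta_0(B).
\]
Suppose that $T'=T_1\oplus T_2$ over $A$. Since $B$ is local, we may assume that $T_1$ contains the class of a unit $u$ of $B$. As $\fm u=\fm$, we get $\fm T'=\fm/w^2B\subseteq T_1$, and therefore $\fm T_2=0$. If $v\in B$ represents an element of $T_2$, then $wv\in w^2B$, so $v\in wB\subseteq\fm$. Thus $T_2\subseteq T_1$, and $T_2=0$. So $T'$ is indecomposable.

\smallskip
\emph{Case 2: $A$ is a discrete valuation ring and $\fp$ is not principal.} Now $F\cong A$ and $B=A$. The vector space $\Ext^1_R(A,k)\cong\Hom_R(\fp,k)$ has dimension at least two, so we take $T=k$.

\smallskip
\emph{Case 3: $A$ is a discrete valuation ring and $\fp=Ry$.} Again $F\cong A$ and $B=A$. Write $\fm=Rx+Ry$. Suppose that $xy=cy^2$ for some $c\in R$. Replacing $x$ by $x-cy$, we get $xy=0$. If $ax\in Ry$, then $a\in Ry$, so $ax=0$. Thus $\fm=Rx\oplus Ry$, contrary to the hypothesis.

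Therefore $xy\notin Ry^2$, and so $xy\notin(y^2,x^2y)$. We replace $R$ by $R/(y^2,x^2y)$. Now $xy\neq0$, the annihilator of $y$ is $(y,x^2)$, and $\fm^3=Rx^3$. Set $T=\fm/\fm^3$.

The elements $x^2,xy$ form a $k$-basis of $\fm T$. To see this, assume that $ax^2+bxy\in\fm^3$. Reduction modulo $y$ shows that $a\in\fm$, so $bxy=cx^3$ for some $c$. Reducing again, we get $c\in Ry$. Hence $bxy=0$ and $b\in\fm$.

It follows that multiplication by $x$ induces an isomorphism $T/\fm T\to\fm T$. Composing the map induced by $y$ with its inverse, we obtain a non-zero nilpotent operator on the two-dimensional space $T/\fm T$. A non-trivial decomposition of $T$ would split this space into two invariant lines. So $T$ is indecomposable. Finally,
\[
\Ext^1_R(R/Ry,T)\cong\{v\in T\mid yv=x^2v=0\}/yT
\]
is the $k$-vector space with basis the classes of $y$ and $x^2$, so it is not cyclic.
\end{proof}

\section{Gluing direct summands}\label{s:gluing}

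The next result is in the spirit of the package deal theorems of Levy and Odenthal \cite{LO2} and of \cite[\S5]{AHP}. The difference is that the local submodules are not assumed to agree generically. Only their ranks have to agree.

\begin{Lemma}\label{deal}
Let $R$ be semilocal, and let $\Pi$ be the set of primes that lie in more than one maximal ideal. Assume that $R_\fp$ is a field for each $\fp\in\Pi$. Let $E$ be a finitely generated submodule of an $R$-module $N$. For each maximal ideal $\fm$, let $L(\fm)$ be a finitely generated direct summand of $N_\fm$ containing $E_\fm$. Assume that, for each $\fp\in\Pi$, the dimension of $L(\fm)_\fp$ over $R_\fp$ is the same for all $\fm\supseteq\fp$.

Then there is a finitely generated submodule $L$ of $N$ containing $E$ such that $L_\fm$ is a direct summand of $N_\fm$ for every $\fm$.
\end{Lemma}

\begin{proof}
The set $\Pi$ consists of minimal primes, so it is finite. For each $\fm$, put $H(\fm)=\Hom_{R_\fm}(L(\fm)/E_\fm,N_\fm)$. We view its elements as maps $L(\fm)\to N_\fm$ that vanish on $E_\fm$.

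Fix $\fp\in\Pi$. Set $A=R/\fp$, and let $K=R_\fp$ be its field of fractions. In this and the next two paragraphs, $\fm$ runs through the maximal ideals containing $\fp$. Each non-zero prime of $A$ lies in a unique maximal ideal. So $A/cA=\prod_\fm A_\fm/cA_\fm$ for every $0\ne c\in A$. It follows that
\begin{equation}\label{approx}
K\longrightarrow\bigoplus_\fm K/cA_\fm\quad\text{is onto for every $0\ne c\in A$.}
\end{equation}
Indeed, given elements $b_\fm/d$ with $b_\fm,d\in A$ and $d\neq0$, we choose $b\in A$ congruent to $b_\fm$ modulo $cdA_\fm$ for all $\fm$, and take $b/d$.

Let $V$ be the sum of the subspaces $L(\fm)_\fp$ of $N_\fp$. Fix a basis of $V$, and let $V(\fm)$ be its span over $A_\fm$. Choose $w_{\fm,1},\dots,w_{\fm,t}\in L(\fm)_\fp$ that give a basis of $L(\fm)_\fp/E_\fp$. By hypothesis, $t$ does not depend on $\fm$. Since $L(\fm)/E_\fm$ is finitely presented, evaluation at these elements identifies $H(\fm)_\fp$ with $N_\fp^t$.

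Let $\fa_\fp$ be the intersection of the Jacobson radical of $R$ and of the primes in $\Pi\setminus\{\fp\}$. Then $\fa_\fp\not\subseteq\fp$. So the image of $\fa_\fp H(\fm)$ in $N_\fp^t$ is an $A_\fm$-submodule that spans $N_\fp^t$ over $K$. Hence it contains $cV(\fm)^t$ for some $0\neq c\in A$, and we may take the same $c$ for all $\fm$. By \eqref{approx}, there are $w_1,\dots,w_t\in V$ with $w_j-w_{\fm,j}\in cV(\fm)$ for all $j$ and $\fm$. Therefore there are maps $\delta_{\fm,\fp}\in\fa_\fp H(\fm)$ whose localizations at $\fp$ send $w_{\fm,j}$ to $w_j-w_{\fm,j}$. Notice that $\delta_{\fm,\fp}$ vanishes at every other prime of $\Pi$ contained in $\fm$. Set $W(\fp)=E_\fp+\sum_jKw_j$.

Now let $\fm$ be any maximal ideal, and let $\iota_\fm\colon L(\fm)\to N_\fm$ be the inclusion. Define
\[
f_\fm=\iota_\fm+\sum_{\fp\in\Pi,\ \fp\subseteq\fm}\delta_{\fm,\fp}.
\]
The composition of $f_\fm$ with a retraction $N_\fm\to L(\fm)$ is the identity modulo $\fm$, so it is an automorphism of $L(\fm)$. Hence the image $L'(\fm)$ of $f_\fm$ is a finitely generated direct summand of $N_\fm$. It contains $E_\fm$, and $L'(\fm)_\fp=W(\fp)$ for each $\fp\in\Pi$ contained in $\fm$.

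Let $L$ be the kernel of $N\to\bigoplus_\fn N_\fn/L'(\fn)$, where $\fn$ runs through the maximal ideals. It contains $E$. If $\fn\ne\fm$, then $R_\fn\otimes_RR_\fm$ is the product of the fields $R_\fp$ with $\fp\subseteq\fn\cap\fm$. Thus
\[
\bigl(N_\fn/L'(\fn)\bigr)_\fm=\bigoplus_{\fp\subseteq\fn\cap\fm}N_\fp/W(\fp),
\]
and $L'(\fm)$ maps to zero in this module. It follows that $L_\fm=L'(\fm)$ for all $\fm$. As $R$ is semilocal, $L$ is finitely generated.
\end{proof}

\begin{Prop}\label{semilocal}
Let $R$ be a semilocal ring satisfying conditions \emph{(a), (b)} and \emph{(c)} of Theorem~\ref{B}. Then every finitely generated submodule $E$ of a pure projective module $N$ lies in a finitely generated direct summand of $N$.
\end{Prop}

\begin{proof}
Fix a maximal ideal $\fm_0$ such that $R_\fm$ is subnodal for all $\fm\neq\fm_0$. Let $\Pi$ be as in Lemma~\ref{deal}. Each $\fp\in\Pi$ is strictly contained in some $\fm\neq\fm_0$, so $R_\fp$ is a field by Lemma~\ref{subnodal}. The minimal primes outside $\Pi$ are leaves of $\Gamma(R)$. Deleting them, we get a finite tree whose vertices are the maximal ideals and the elements of $\Pi$. We take $\fm_0$ as its root.

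By (a) and Theorem~\ref{classical}(ii), each $N_\fm$ is a direct sum of finitely generated modules with local endomorphism rings. We fix such a decomposition. All the summands chosen below are finite subsums of it.

First we go from the leaves to the root. Let $\fm$ be a maximal ideal, and assume that an integer $s_\fq\le\dim N_\fq$ has been defined for each child $\fq$ of $\fm$. Choose a finite subsum $L_0(\fm)\supseteq E_\fm$ with $\dim L_0(\fm)_\fq\ge s_\fq$ for all these $\fq$. For $\fp\in\Pi$, let $s_\fp$ be the maximum of $\dim L_0(\fm)_\fp$ over the children $\fm$ of $\fp$.

Next we go from the root to the leaves, and define finite subsums $L(\fm)\supseteq L_0(\fm)$. Set $L(\fm_0)=L_0(\fm_0)$. Let $\fm\ne\fm_0$, let $\fp$ be its parent and let $\fn$ be the parent of $\fp$. Assume that $L(\fn)$ has been defined. Then
\[
\dim L_0(\fm)_\fp\le s_\fp\le\dim L(\fn)_\fp\le\dim N_\fp .
\]
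By Proposition~\ref{rankone}, adding one indecomposable summand of $N_\fm$ raises the dimension at $\fp$ by at most one. So we can enlarge $L_0(\fm)$ to a finite subsum $L(\fm)$ with $\dim L(\fm)_\fp=\dim L(\fn)_\fp$.

The modules $L(\fm)$ satisfy the hypotheses of Lemma~\ref{deal}, and we conclude by Lemma~\ref{criterion}(i).
\end{proof}

To pass from the semilocal case to the general one, we adapt the saturation argument of \cite[\S\S7 and 9]{AHP}.

\begin{Prop}\label{sufficient}
If $R$ satisfies conditions \emph{(a), (b)} and \emph{(c)} of Theorem~\ref{B}, then it has \emph{(D)}.
\end{Prop}

\begin{proof}
Fix $\fm_0$ such that $R_\fm$ is subnodal for all $\fm\neq\fm_0$. If such an $\fm$ contains two minimal primes, then it is minimal over their sum. So only finitely many maximal ideals contain two minimal primes. Choose a finite set $\Sigma$ of maximal ideals that includes these, $\fm_0$, the maximal ideals in $\Ass R$, and at least one maximal ideal above each minimal prime. By Lemma~\ref{subnodal}(ii), $R_\fm$ is a discrete valuation ring for each $\fm\notin\Sigma$.

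Let $W$ be the complement in $R$ of the union of the ideals in $\Sigma$. The graph $\Gamma(W^{-1}R)$ is obtained from $\Gamma(R)$ by deleting leaves, so Proposition~\ref{semilocal} applies to $W^{-1}R$. The only primes that meet $W$ are the maximal ideals outside $\Sigma$. For such an ideal $\fm$, the ring $W^{-1}R_\fm$ is the field of fractions of $R_\fm$.

For an $R$-module $Y$, set $Y^\circ=\Ker(Y\to W^{-1}Y)$. Then $(Y^\circ)_\fm$ is zero if $\fm\in\Sigma$, and it is the torsion submodule of $Y_\fm$ otherwise. In particular, $Y^\circ$ is pure in $Y$. If $Y$ is finitely generated, then $Y^\circ$ has finite length.

We check the hypothesis of Lemma~\ref{criterion}(ii). Let $N$ be a direct summand of $\bigoplus M_i$, with all $M_i$ finitely generated. The module $N/N^\circ$ is a direct summand of $\bigoplus M_i/M_i^\circ$. So it is pure projective, and $N\cong N^\circ\oplus N/N^\circ$. The module $N^\circ$ is a direct summand of $\bigoplus M_i^\circ$, hence it is a direct sum of finitely generated modules by Theorem~\ref{classical}(ii). Thus it is enough to deal with $N/N^\circ$, and we may assume that $M_i^\circ=0$ for all $i$.

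Let $E$ be a finitely generated submodule of $N$. By Proposition~\ref{semilocal}, $W^{-1}E$ lies in a finitely generated direct summand $L'$ of the $W^{-1}R$-module $W^{-1}N$. Set $L=N\cap L'$, so that $E\subseteq L$ and $W^{-1}L=L'$. There is a finite subsum $M$ of $\bigoplus M_i$ with $L'\subseteq W^{-1}M$. Then $L\subseteq M$, so $L$ is finitely generated.

If $\fm\in\Sigma$, then $L_\fm=L'_\fm$ is a direct summand of $N_\fm$. Let $\fm\notin\Sigma$. As $N/L$ embeds in $W^{-1}N/L'$, we have $(N/L)^\circ=0$. So $(N/L)_\fm$ is torsion-free, hence flat, and $L_\fm$ is pure in $N_\fm$. By Lemma~\ref{criterion}(i), $L$ is a direct summand of $N$.
\end{proof}

\section{The global case}\label{s:global}

Only the necessity of condition (b) is left. The parity argument below goes back to P\v r\'\i hoda \cite{P3}, and it was extended in \cite[\S6]{AHP}. We apply it to the modules of Proposition~\ref{ranktwo}, along a path of $\Gamma(R)$. Notice that $\Gamma(R)$ is connected if $R$ is, because $\Spec R$ has finitely many irreducible components, and two of them meet exactly when they share a closed point.

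\begin{Prop}\label{oneexception}
Let $R$ be a connected ring with \emph{(D$_0$)}. Then there is at most one maximal ideal $\fm$ such that $R_\fm$ is not subnodal.
\end{Prop}

\begin{proof}
By Corollary~\ref{necessary}, the localizations of $R$ at maximal ideals satisfy condition (5) of Theorem~\ref{A}, hence also condition (3).

Suppose that $\fm\ne\fm'$ and that neither $R_\fm$ nor $R_{\fm'}$ is subnodal. Let
\[
\fm,\ \fp_1,\ \fn_1,\ \fp_2,\ \dots,\ \fn_{r-1},\ \fp_r,\ \fm'
\]
be a shortest path in $\Gamma(R)$. Set $A=R/(\fp_1\cap\dots\cap\fp_r)$ and $F=\fm\fm'A$. As the path is shortest, $A_\fm=(R/\fp_1)_\fm$ and $A_{\fm'}=(R/\fp_r)_{\fm'}$. These are unibranch domains of positive dimension, with maximal ideals $F_\fm$ and $F_{\fm'}$.

Proposition~\ref{ranktwo} gives an indecomposable extension of $F_\fm\oplus F_\fm$ by an $R_\fm$-module $T$ of finite length, and one of $F_{\fm'}\oplus F_{\fm'}$ by an $R_{\fm'}$-module $T'$ of finite length. The module $\Ext^1_R(F\oplus F,T)$ is annihilated by a power of $\fm$, so it coincides with its localization at $\fm$. The same holds for $T'$ and $\fm'$. Hence there is an exact sequence
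\[
0\longrightarrow T\oplus T'\longrightarrow X\longrightarrow F\oplus F\longrightarrow0
\]
such that $X_\fm$ and $X_{\fm'}$ are indecomposable. They have local endomorphism rings by (3). For any other maximal ideal $\fn$, we have $X_\fn\cong A_\fn\oplus A_\fn$. In particular, each $X_{\fp_j}$ has dimension two over the field $A_{\fp_j}$.

We use the notation of Section~\ref{s:lifting} with $M=A$. Then $\Lambda/I\cong H_X(A,A)=A/\ft$ for an ideal $\ft$ of $A$. For a maximal ideal $\fn$, the equality $\ft_\fn=A_\fn$ holds if and only if $A_\fn\in\add(X_\fn)$. This is the case when $\fn\ne\fm,\fm'$. By the Krull--Schmidt theorem, it is not the case for $\fm$ or $\fm'$. Therefore
\[
A/\ft=(A/\ft)_\fm\times(A/\ft)_{\fm'},
\]
and both factors are non-zero and of finite length.

By Proposition~\ref{key} applied to $e=(1,0)$, there is $L\in\add(X\oplus A)$ with $H_X(A,L)\cong(A/\ft)_\fm$. Write
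\[
L_\fm\cong X_\fm^a\oplus A_\fm^c\qquad\text{and}\qquad L_{\fm'}\cong X_{\fm'}^{a'}\oplus A_{\fm'}^{c'} .
\]
Then $H_X(A,L)_\fm\cong(A/\ft)_\fm^c$ and $H_X(A,L)_{\fm'}\cong(A/\ft)_{\fm'}^{c'}$. Comparing lengths, we get $c=1$ and $c'=0$. So $\dim L_{\fp_1}$ is odd and $\dim L_{\fp_r}$ is even. But each $L_{\fn_j}$ is a free $A_{\fn_j}$-module, so $\dim L_{\fp_j}=\dim L_{\fp_{j+1}}$ for all $j<r$. This is a contradiction.
\end{proof}

\begin{Th}\label{global}
For a connected noetherian ring $R$, the following statements are equivalent:
\begin{itemize}
\item[(i)] $R$ has \emph{(D)};
\item[(ii)] $R$ has \emph{(D$_0$)};
\item[(iii)] $R$ satisfies conditions \emph{(a), (b)} and \emph{(c)} of Theorem~\ref{B}.
\end{itemize}
\end{Th}

\begin{proof}
It is clear that (i) implies (ii). Assume (ii). Then (a) follows from Corollary~\ref{necessary}(i) and (ii), and (b) is Proposition~\ref{oneexception}. Condition (c) follows from Corollary~\ref{necessary}(iii), as $\Gamma(R)$ is connected. Finally, (iii) implies (i) by Proposition~\ref{sufficient}.
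\end{proof}

\section{Examples}\label{s:examples}

\begin{Ex}\label{ex:dim2}
\emph{Let $V$ be a Henselian discrete valuation ring with uniformizer $t$. Then $R=V[x]_{(t,x)}$ has \emph{(D)}, but it is not Henselian.}

The ring $R/tR$ is not Henselian, because $T^2-T-x$ has no root in its field of fractions. So neither is $R$. We check condition (5) of Theorem~\ref{A}. For $\fp=0$ and $\fp=tR$, the ring $R/\fp$ is regular and $R_\fp$ is a principal ideal ring. For any other prime $\fp$, the ring $R/\fp$ is the local ring of a $V$-algebra of finite type at an isolated point of the closed fibre. So it is finite over $V$ \cite[(18.5.11)]{EGA}. Hence it is Henselian, and in particular unibranch.

By Theorem~\ref{B}, the semilocalization of $V[x]$ at the maximal ideals $(t,x)$ and $(tx-1)$ also has (D). So the exceptional maximal ideal of a non-local ring may have height greater than one. In contrast, $k[x,y]_{(x,y)}$ does not have (D) for any field $k$, since its quotient by $y^2+xy-x^3$ is a domain that is not unibranch.
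\end{Ex}

\begin{Ex}\label{ex:cusps}
\emph{A noetherian domain $R$ of Krull dimension one has \emph{(D)} if and only if either it is a Dedekind domain, or it has exactly one non-regular maximal ideal and is unibranch there.}

Indeed, $\Gamma(R)$ is always a tree, and a subnodal domain of dimension one is a discrete valuation ring.

For instance, $R=\mathbb C[x,y]/(y^2-x^3(x-1)^3)$ has two cusps, so it does not have (D). Its ideals are two-generated and its localizations are unibranch. Hence, by \cite[Theorems~A and~B]{AHP}, its torsion-free pure projective modules are all direct sums of finitely generated modules.
\end{Ex}

\begin{Ex}\label{ex:groups}
\emph{Let $G$ be a finite abelian group. Then $\Z G$ has \emph{(D)} if and only if the order of $G$ is a power of a prime.}

The ring $\Z G$ is reduced and one-dimensional, and its quotients by minimal primes are rings of cyclotomic integers. So (a) always holds. Let $G$ be a $p$-group. There is a unique maximal ideal containing $p$, and it contains all the minimal primes. The localizations at the other maximal ideals are discrete valuation rings. So $\Z G$ is connected, and (b) and (c) hold.

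If two different primes $p$ and $q$ divide the order of $G$, then $\Z G$ maps onto $\Z[x]/(x^{pq}-1)$. Property (D) clearly passes to quotients. The minimal primes given by the cyclotomic polynomials $\Phi_1,\Phi_p,\Phi_{pq},\Phi_q$ lie, in this order, on a cycle. Its other vertices are $(p,\Phi_1)$, a maximal ideal containing $(q,\Phi_p)$, a maximal ideal containing $(p,\Phi_q)$, and $(q,\Phi_1)$. These four are different because $\Phi_p(1)=p$ and $\Phi_q(1)=q$. So (D) fails by Corollary~\ref{necessary}(iii).
\end{Ex}

\end{document}
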